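# A model for heat generation by acoustic waves in piezoelectric materials: Regularity of large-data solutions and absence of hot spots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kelvin–Voigt system with temperature-dependent elastic tensor for which Claes, Lankeit and Winkler constructed global generalized solutions. These solutions are shown to satisfy the heat equation exactly. For smooth data of arbitrary size, and in every dimension, they are classical inside the body whenever the elastic tensor converges, or oscillates slowly, at high temperatures. For convergent tensors the temperature remains bounded on finite time intervals. If the boundary is insulated rather than cooled, the solution is unique and classical up to the boundary. In one dimension we obtain global classical solutions for coefficients of up to linear growth, which is optimal among power laws.

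## 1. Introduction

The large-data theory of thermoviscoelasticity depends strongly on the dimension. Global smooth solutions of one-dimensional models have long been known [8]. In higher dimensions the viscous heat source is a priori only integrable, and much of the literature concerns weak or renormalized solutions [1, 18].

Less is known when material parameters depend on temperature. If only the viscosity does so, an energy identity survives. Weak solutions then exist in one dimension [22] and for a scalar multi-dimensional model [13]; see [23, 14] for regular solutions of related one-dimensional problems.

If the stiffness depends on temperature as well, this identity is lost. For the resulting tensorial system with bounded coefficients, Claes, Lankeit and Winkler [6] constructed global generalized solutions, in which two inequalities replace the heat equation. Their temperature is known to lie in $L^q_{loc}$ only for $q<\frac{n+2}{n}$. For scalar versions, classical solutions have been obtained for small data [7], on long intervals for almost constant coefficients [15], and in one dimension under a strengthened concavity condition [16]. Superlinear coefficients can cause blow-up [24]. Meyer and Winkler [16] point out that even in one dimension it was not known whether bounded nonconstant coefficients can produce singularities.

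The present paper develops a large-data regularity theory for the full tensorial system in all dimensions.

**Modeling background.** In a Kelvin–Voigt solid with displacement $u$, temperature $\Theta$ and retardation time $1/a$, the stress is proportional to $\gamma(\Theta):\nabla^s(u_t+au)$. The work of its viscous part is converted into heat. The derivation is given in [6], where saturating exponential laws and power laws for $\gamma$ are used in simulations.

**The initial-boundary value problem. Notation and main results.** Let $n\ge1$, let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary, and let $a,D>0$. We consider
$$
\begin{cases}
u_{tt}=\operatorname{div}(\gamma(\Theta):\nabla^su_t)+a\operatorname{div}(\gamma(\Theta):\nabla^su),& x\in\Omega,\ t>0,\\
\Theta_t=D\Delta\Theta+\langle\Gamma(\Theta):\nabla^su_t,\nabla^su_t\rangle,& x\in\Omega,\ t>0,\\
u=0,\quad \mathcal B\Theta=0,& x\in\partial\Omega,\ t>0,\\
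u=u_0,\quad u_t=u_{0t},\quad\Theta=\Theta_0,& x\in\Omega,\ t=0.
\end{cases}\tag{1.1}
$$
In case **(Dir)**, which is the problem of [6], $\mathcal B\Theta=\Theta$. In case **(Neu)**, $\mathcal B\Theta=\partial_\nu\Theta$.

We write $\langle X,Y\rangle=\sum X_{ij}Y_{ij}$, $(\gamma:X)_{ij}=\sum\gamma_{ijkl}X_{kl}$ and $\nabla^su=\frac12(\nabla u+(\nabla u)^t)$. Tensors carry the operator norm. We assume that
$$
\gamma,\Gamma\in (C^0\cap L^\infty)([0,\infty);\mathbb R^{n\times n\times n\times n}),\qquad \gamma_{ijkl}=\gamma_{klij}=\gamma_{jikl},\tag{1.2}
$$
and that with some $K_\gamma>0$ and $K_\Gamma\ge0$,
$$
\langle\gamma(\xi):X,X\rangle\ge K_\gamma|X|^2,\qquad\langle\Gamma(\xi):X,X\rangle\ge K_\Gamma|X|^2\qquad\text{for all }\xi\ge0,\ X=X^t.\tag{1.3}
$$
In [6], positivity is stated for all matrices. Since $\gamma$ annihilates antisymmetric matrices, it has to be read as in (1.3).

The first result is preparatory. It strengthens the conclusion of [6, Theorem 1.1], and it needs neither $C^2$ coefficients nor symmetry or strict positivity of $\Gamma$.

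**Theorem 1.1.** *Assume (1.2) and (1.3). For all $u_0\in W_0^{1,2}(\Omega;\mathbb R^n)$, $u_{0t}\in L^2(\Omega;\mathbb R^n)$ and $0\le\Theta_0\in L^1(\Omega)$, problem (1.1) has a global weak solution in the sense of Definition 2.1. In case (Dir), the weak solutions are precisely the generalized solutions of [6].*

For the regularity theory we require, with some $\alpha\in(0,1)$,
$$
\gamma,\Gamma\in C^2,\qquad u_0,u_{0t},\Theta_0\in C^{2+\alpha}(\overline\Omega),\qquad\Theta_0\ge0,\qquad u_0=u_{0t}=0\ \text{ and }\ \mathcal B\Theta_0=0\text{ on }\partial\Omega.\tag{1.4}
$$
We call a solution *classical* if $u$, $u_t$ and $\Theta$ belong to $C^{1,0}(\overline\Omega\times[0,\infty))\cap C^{2,1}(\Omega\times[0,\infty))$. Finally, let
$$
\operatorname{osc}_\gamma(\xi):=\sup_{\eta\in[\xi,2\xi]}|\gamma(\eta)-\gamma(\xi)|,\qquad \xi>0 .
$$
The main result is the following.

**Theorem 1.2.** *Assume (1.2)–(1.4). There is $\delta>0$, depending only on $\Omega$, $D$, $K_\gamma$ and an upper bound for $\|\gamma\|_{L^\infty}$, with the following property. Suppose that*
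$$
\operatorname{osc}_\gamma(\xi)\le\delta\qquad\text{for all sufficiently large }\xi,\tag{1.5}
$$
*which holds in particular if $\lim_{\xi\to\infty}\gamma(\xi)$ exists. Let $(u,\Theta)$ be any global weak solution of (1.1).*

*(i) The functions $u$, $u_t$ and $\Theta$ belong to $C^{2,1}(\Omega\times[0,\infty))$.*

*(ii) In case (Neu), $(u,\Theta)$ is classical and is the only weak solution. The same holds in case (Dir) if $\operatorname{osc}_\gamma(\xi)\le\delta$ for all $\xi>0$.*

*(iii) In case (Dir), if $K_\Gamma>0$ and $\lim_{\xi\to\infty}\gamma(\xi)$ exists, then $\Theta\in L^\infty(\Omega\times(0,T))$ for all $T>0$.*

There is no smallness condition on the data, and no relation between $\gamma$ and $\Gamma$ is needed. Condition (1.5) imposes nothing on bounded temperature ranges. It holds for every bounded $\gamma$ with eventually monotone entries, and hence for the exponential law of [6].

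In one dimension, (1.5) is unnecessary and the coefficients may be unbounded.

**Theorem 1.3.** *Let $n=1$, assume (1.4), and suppose that with some $K_*\ge1$,*
$$
\frac1{K_*}\le\gamma(\xi)\le K_*(1+\xi),\qquad0\le\Gamma(\xi)\le K_*\gamma(\xi),\qquad\gamma(\eta)\le K_*\gamma(\xi)\tag{1.6}
$$
*for all $\xi\ge0$ and $\eta\in[0,4\xi]$. Then in both cases (Dir) and (Neu), problem (1.1) has a unique global classical solution.*

The conditions on $\gamma$ hold if $\gamma$ lies between two positive constants, and also if it is positive, nondecreasing and concave. In comparison, [16] requires $\gamma'\ge0$ and $D(\gamma+D)\gamma''+2\gamma\gamma'^2\le0$, under the boundary conditions $u_x=\Theta_x=0$. For $\gamma=\Gamma=(1+\xi)^p$ in case (Neu), Theorem 1.3 gives global existence for $0\le p\le1$, whereas blow-up occurs for every $p>1$ by [24].

For $n\ge2$ we do not treat unbounded $\gamma$, and we prove no higher regularity without (1.5). In case (Dir) with $n\ge2$, uniqueness and continuity up to $\partial\Omega$ are proved only under the extra condition in (ii).

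**Main ideas.** As in [6, 16, 24], we use that $w=u_t+au$ solves a parabolic system with coefficients $\gamma(\Theta)$. Systems with merely bounded coefficients can develop singularities [21, 17]. Here, however, the coefficients are a function of a nonnegative supersolution of the heat equation.

The infimum of $\Theta/(1+\Theta)$ over shrinking cylinders is monotone and bounded. By a weak Harnack inequality, its increments control the mean oscillation. It follows that around each point, $\gamma(\Theta)$ is almost constant on all but a small fraction of the dyadic scales (Section 3). This suffices for a Campanato iteration and yields a subcritical Morrey bound for the heat source (Section 4).

At a cooled boundary this argument fails. There we use an alternative: either little energy has been dissipated in a cylinder, or so much heat has been produced that $\gamma(\Theta)$ is close to its limit (Section 6).

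Several ingredients are borrowed. Theorem 1.1 uses standard methods for $L^1$ sources [2, 1, 18]; strong convergence of velocity gradients is also the key step in [22, 13]. The comparison with constant coefficients follows Campanato [4]. Applying a weak Harnack inequality to a scalar quantity attached to a system goes back at least to Caffarelli [3]. Counting bad scales by a monotone quantity is familiar from Cheeger and Naber [5]. The passage from Morrey bounds to Hölder continuous temperatures is known from the thermistor problem [25].

## 2. A concept of weak solvability. Proof of Theorem 1.1

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $S(t)$ be the semigroup generated by $D\Delta$ with boundary operator $\mathcal B$, let $p$ be its kernel, and let $p_0$ be the Dirichlet kernel. Then $0\le p_0\le p$ and $\int_\Omega p(t,x,y)\,dy\le1$. By [10], for each $T>0$ there are $C,c>0$ with
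$$
p+t^{1/2}|\nabla_xp|+t|p_t|\le Ct^{-n/2}e^{-c|x-y|^2/t}\qquad\text{for }0<t\le T.\tag{2.1}
$$
For $\tau\in(0,1)$ there is $c(\tau)>0$, depending also on $\Omega$ and $D$, such that for all $r\in(0,1]$,
$$
p_0(t,x,y)\ge c(\tau)r^{-n}\qquad\text{if }\ \tau r^2\le t\le r^2,\quad|x-y|\le2r,\quad d(x),d(y)\ge\tau r.\tag{2.2}
$$
This standard bound follows from comparison with the kernel of an inscribed ball and the Harnack inequality along a chain of balls; see [26] for sharp versions.

Throughout, we abbreviate
$$
w:=u_t+au,\qquad w_0:=u_{0t}+au_0,\qquad f:=au_t,\qquad g:=\langle\Gamma(\Theta):\nabla^su_t,\nabla^su_t\rangle .
$$

**Definition 2.1.** Let $u,u_t\in L^2_{loc}([0,\infty);W_0^{1,2}(\Omega;\mathbb R^n))$ and $0\le\Theta\in L^1_{loc}(\overline\Omega\times[0,\infty))$. We call $(u,\Theta)$ a *global weak solution* if the first equation in (1.1) holds in $L^2_{loc}([0,\infty);W^{-1,2})$, if $u(0)=u_0$ and $u_t(0)=u_{0t}$, and if
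$$
\mathcal D(\varphi):=-\int_0^\infty\!\!\int_\Omega\Theta(\varphi_t+D\Delta\varphi)-\int_\Omega\Theta_0\varphi(\cdot,0)-\int_0^\infty\!\!\int_\Omega g\varphi
$$
vanishes for all $\varphi\in C_0^\infty(\overline\Omega\times[0,\infty))$ with $\mathcal B\varphi=0$ on $\partial\Omega$.

Testing with solutions of the backward heat equation shows that the last requirement is equivalent to
$$
\Theta(t)=S(t)\Theta_0+\int_0^tS(t-s)g(s)\,ds.\tag{2.3}
$$
Thus $(u,u_t,\Theta)\in C^0([0,\infty);W^{1,2}_0\times L^2\times L^1)$. By (2.1) and Minkowski's inequality,
$$
\|\Theta\|_{L^q(\Omega\times(0,T))}+\|\nabla\Theta\|_{L^s(\Omega\times(0,T))}\le C\big(\|\Theta_0\|_{L^1(\Omega)}+\|g\|_{L^1(\Omega\times(0,T))}\big)\tag{2.4}
$$
for $1\le q<\frac{n+2}n$ and $1\le s<\frac{n+2}{n+1}$. In case (Dir), $\Theta$ has zero trace.

A *generalized solution* in the sense of [6, Definition 2.1] satisfies the same requirements on $u$, together with $0\le\Theta\in L^1_{loc}([0,\infty);W^{1,1}_0)$ and two inequalities. The first is $\mathcal D(\varphi)\ge0$ for $0\le\varphi\in C_0^\infty(\Omega\times[0,\infty))$. The second is that for some $\kappa,\lambda,\mu>0$,
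$$
\lambda\mathcal D(\varphi)+\mathcal J(\varphi)\le0\qquad\text{for all }\varphi=\zeta(t)e^{-\mu t}\psi(x),\tag{2.5}
$$
where $0\le\psi\in C_0^\infty(\Omega)$, where $\zeta\in C_0^\infty([0,\infty))$ is nonincreasing, and where
$$
\begin{aligned}
\mathcal J(\varphi):={}&-\frac12\int_0^\infty\!\!\int_\Omega(|u_t|^2+\kappa|\nabla u|^2)\varphi_t-\frac12\int_\Omega(|u_{0t}|^2+\kappa|\nabla u_0|^2)\varphi(\cdot,0)\\
&+\int_0^\infty\!\!\int_\Omega\Big(\langle\gamma(\Theta):\nabla^sw,\nabla(u_t\varphi)\rangle-\kappa\langle\nabla u,\nabla u_t\rangle\varphi\Big).
\end{aligned}
$$
We read the terms containing $u_t\otimes\nabla\psi$ with the sign derived in [6, Lemma 3.1]. Formula (2.9) of the arXiv version displays the opposite sign.

The two concepts turn out to agree.

**Proposition 2.2.** *Assume (1.2) and (1.3). In case (Dir), a pair is a weak solution if and only if it is a generalized solution.*

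*Proof.* In both concepts $u_t\varphi$ is an admissible test function for the first equation. Together with $\frac12\partial_t|\nabla u|^2=\langle\nabla u,\nabla u_t\rangle$, this gives $\mathcal J\equiv0$. Hence weak solutions are generalized solutions.

Conversely, each $\tilde\varphi\in C_0^\infty(\Omega\times[0,\infty))$ satisfies $|\tilde\varphi|\le\varphi$ for some $\varphi$ as in (2.5). For a generalized solution we therefore have $|\mathcal D(\tilde\varphi)|\le\mathcal D(\varphi)\le0$. If a test function merely vanishes on $\partial\Omega$, we use $-\int_\Omega\Theta\Delta\varphi=\int_\Omega\nabla\Theta\cdot\nabla\varphi$ and cut $\varphi$ off near $\partial\Omega$. The gradients stay bounded, so dominated convergence gives $\mathcal D(\varphi)=0$. ∎

To obtain pointwise ellipticity, we add the null Lagrangian from Korn's identity and set
$$
A(\xi)X:=\gamma(\xi):X+\tfrac{K_\gamma}2\big((\operatorname{tr}X)I-X^t\big).
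$$
Since $|\frac12(X+X^t)|^2=\frac12|X|^2+\frac12\operatorname{tr}(X^2)$, all $A(\xi)$ belong to the set $\mathcal A$ of symmetric linear maps $A$ on $\mathbb R^{n\times n}$ with
$$
\tfrac{K_\gamma}2|X|^2\le\langle AX,X\rangle\le(\|\gamma\|_{L^\infty}+nK_\gamma)|X|^2\qquad\text{for all }X .
$$
Moreover, $A(\xi)-A(\eta)=\gamma(\xi)-\gamma(\eta)$. Because $(\operatorname{div}w)I-(\nabla w)^t$ is divergence free, the first equation in (1.1) is equivalent to
$$
w_t=\operatorname{div}(A(\Theta)\nabla w)+f,\qquad f=aw-a^2u,\qquad u(t)=e^{-at}u_0+\int_0^te^{-a(t-s)}w(s)\,ds.\tag{2.6}
$$

For given coefficients this problem is well posed.

**Lemma 2.3.** *Let $A:\Omega\times(0,T)\to\mathcal A$ be measurable, and let $F\in L^2$, $w_0\in L^2$ and $u_0\in W_0^{1,2}$. Then*
$$
w_t=\operatorname{div}(A\nabla w+F)+aw-a^2u,\qquad u_t=w-au,\qquad w|_{\partial\Omega}=0,\qquad (w,u)(0)=(w_0,u_0)
$$
*has a unique weak solution. With $C=C(\Omega,a,K_\gamma,T)$,*
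$$
\sup_{t<T}\big(\|w\|_{L^2}^2+\|\nabla u\|_{L^2}^2\big)+\int_0^T\!\!\int_\Omega|\nabla w|^2\le C\big(\|w_0\|^2_{L^2}+\|\nabla u_0\|_{L^2}^2+\|F\|_{L^2}^2\big).\tag{2.7}
$$

*Proof.* Lions' theorem [12] applies in $W_0^{1,2}\times L^2\subset L^2\times L^2$. The estimate follows from
$$
\frac12\frac d{dt}\int_\Omega(|w|^2+a^2|u|^2)+\int_\Omega\langle A\nabla w+F,\nabla w\rangle=a\int_\Omega|w|^2-a^3\int_\Omega|u|^2,
$$
Gronwall's lemma and the formula for $u$ in (2.6). ∎

*Proof of Theorem 1.1.* For $0\le\hat\Theta\in L^1(\Omega\times(0,1))$, apply Lemma 2.3 with $A=A(\hat\Theta)$ and $F=0$. Define $\mathcal T\hat\Theta\ge0$ by (2.3) with source $\langle\Gamma(\hat\Theta):\nabla^su_t,\nabla^su_t\rangle$.

By (2.7) and (2.4), the range of $\mathcal T$ is bounded in $L^1((0,1);W^{1,1})$. The time derivatives are then bounded in $L^1((0,1);(W_0^{2,n+1})^*)$. By the Aubin–Lions lemma [20], the range is relatively compact in $L^1$.

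Let $\hat\Theta_j\to\hat\Theta$ in $L^1$. Then $(w_j-w,u_j-u)$ solves the problem of Lemma 2.3 with zero initial data, $A=A(\hat\Theta_j)$ and $F=(A(\hat\Theta_j)-A(\hat\Theta))\nabla w$. This $F$ tends to zero in $L^2$ by dominated convergence. Hence $\nabla u_{jt}\to\nabla u_t$ strongly in $L^2$, and the sources converge in $L^1$. So $\mathcal T$ is continuous.

Schauder's fixed point theorem gives a solution on $[0,1]$. Its value at $t=1$ is again an admissible initial datum, so we can repeat the construction and concatenate. The last assertion is Proposition 2.2. ∎

## 3. Oscillation properties of $\Theta$

In Sections 3–6 we assume (1.2)–(1.4) and fix a weak solution and $T>0$. Unless otherwise stated, constants may depend on both.

For $t<0$ we set $w:=w_0$ and let $u,\Theta,f,g$ be zero. Then
$$
w_t=\operatorname{div}(A(\Theta)\nabla w+F)+f\quad\text{in }\Omega\times(-\infty,T),\qquad F:=-\mathbf 1_{\{t<0\}}A(0)\nabla w_0\in L^\infty.\tag{3.1}
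$$
For $z_0=(x_0,t_0)$, $r>0$ and $\tau\in(0,\frac12]$, let
$$
\begin{gathered}
Q_r=Q_r(z_0):=(\Omega\cap B_r(x_0))\times(t_0-r^2,t_0),\\
G_r:=\{x\in\Omega\cap B_r(x_0):d(x)>\tau r\},\qquad Q_r^\tau:=G_r\times(t_0-r^2,t_0-\tau r^2).
\end{gathered}
$$
Since $\partial\Omega$ is smooth, there are $\tau_0\in(0,\frac12]$ and $c_\Omega>0$ such that
$$
|Q_r\setminus Q_r^\tau|\le c_\Omega\tau r^{n+2},\qquad|G_r|\ge r^n/c_\Omega\qquad\text{for }x_0\in\overline\Omega,\ r\le1,\ \tau\le\tau_0.\tag{3.2}
$$
With $r_k:=2^{-k}$ for $k\ge0$, we define
$$
o_k(Y):=r_k^{-n-2}\inf_{c\in\mathbb R}\int_{Q^\tau_{r_k}}|Y-c|,\qquad\omega(z_0,r):=r^{-n-2}\inf_{\xi\ge0}\int_{Q_r}|\gamma(\Theta)-\gamma(\xi)| .
$$
In this section $z_0\in\overline\Omega\times(0,T]$ and $\tau\le\tau_0$, and all constants are independent of $z_0$.

The logarithm of the temperature has bounded mean oscillation on average over the scales.

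**Lemma 3.1.** *There is $C_1=C_1(\Omega,D,\tau)$ such that for each $\sigma>0$ one can find $L>0$ with*
$$
\sum_{k=0}^{N-1}o_k\big(\ln(\sigma+\Theta)\big)\le C_1N+L\qquad\text{for all }N\ge1 .
$$

*Proof.* Let $Y=\sigma+\Theta$ and $y_k=\operatorname{ess\,inf}_{Q^\tau_{r_k}}Y$. By (3.2) and the $L^1$ bound for $\Theta(t)$, we have $\sigma\le y_k\le C2^{kn}$. By (2.3),
$$
Y(x,t)\ge\int_\Omega p_0(t-s,x,y)Y(y,s)\,dy\qquad\text{for }-\infty<s<t\le T.
$$
Fix $\ell\in\mathbb N$ with $4^{-\ell}\le\tau/2$. If $(y,s)\in Q^\tau_{r_k}$ and $(x,t)\in Q^\tau_{r_{k+\ell}}$, then (2.2) applies with $r=r_k$ and with $2^{-\ell}\tau$ in place of $\tau$. Hence the mean of $Y$ over $Q^\tau_{r_k}$ is at most $c_1y_{k+\ell}$, where $c_1=c_1(\Omega,D,\tau)\ge1$.

Since $\ln Y\ge\ln y_k$ on $Q^\tau_{r_k}$, Jensen's inequality gives
$$
o_k(\ln Y)\le|B_1|\,(\ln c_1+\ln y_{k+\ell}-\ln y_k).
$$
The sum telescopes, and the claim follows with $C_1=|B_1|(\ln c_1+\ell n\ln2)$. ∎

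For the bounded concave function $H(\xi):=\xi/(1+\xi)$, the oscillations of $H(\Theta)$ are even summable.

**Lemma 3.2.** *There is $C_2=C_2(\Omega,D,\tau)$ such that $\sum_ko_k(H(\Theta))\le C_2$. The sum runs over all $k\ge0$ in case (Neu), and over all $k\ge 0$ with $r_k\le d(x_0)$ in case (Dir).*

*Proof.* In (2.3), approximate $\Theta_0$ and $g$ in $L^1$ by nonnegative smooth functions with compact support. By Fatou's lemma we may thus assume that $\Theta$ is smooth on $\overline\Omega\times[0,T]$. Then $Z=H(\Theta)$ satisfies $Z_t\ge D\Delta Z$ for $t>0$, and $\partial_\nu Z=0$ in case (Neu). The numbers $m_k=\inf_{Q_{r_k}}Z$ are nondecreasing and lie in $[0,1]$.

Let $\Phi(x,t)=(4\pi Dt)^{-n/2}e^{-|x|^2/(4Dt)}$. Choose $c_1>0$ such that for all $r>0$,
$$
\Phi(x,t)\ge2c_1r^{-n}\qquad\text{if }|x|\le2r\text{ and }\tau r^2/2\le t\le r^2 .
$$
Since $\Phi(x,t)\le C|x|^{-n}$, we can fix $\ell$ with $4^{-\ell}\le\tau/2$ such that $\Phi(x,t)\le c_1r^{-n}$ whenever $|x|\ge(2^\ell-1)r$.

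Let $k\ge\ell$, $r=r_k$ and $R=2^\ell r$. Every term of the sum is at most $|B_1|$, so we may discard a bounded number of indices. In case (Dir) we may therefore assume $\overline{B_R(x_0)}\subset\Omega$. In case (Neu) we may assume that $r$ is so small that
$$
(y-x)\cdot\nu(x)\le0\qquad\text{for }x\in\partial\Omega\cap\overline{B_R(x_0)},\ y\in G_r.\tag{3.3}
$$
Indeed, the exterior ball condition gives $(y'-x)\cdot\nu(x)\le C|y'-x|^2$ for all $y'\in\Omega$. Taking $y'=y+\tau r\nu(x)$ yields $(y-x)\cdot\nu(x)\le-\tau r+C(R+2r)^2$.

The function $z=Z-m_{k-\ell}$ is nonnegative in $Q_R$. For $s\in(t_0-r^2,t_0-\tau r^2)$ let $I(s)=\int_{G_r}z(\cdot,s)$. If $s<0$, then $I(s)=0$. If $s>0$, consider the caloric function
$$
\psi(x,t):=\int_{G_r}\Phi(x-y,t-s)z(y,s)\,dy-c_1r^{-n}I(s),\qquad t>s.
$$
It satisfies $\psi\le0\le z$ on $\Omega\cap\partial B_R(x_0)$. By (3.3), $\partial_\nu\psi\le0$ on $\partial\Omega\cap\overline{B_R(x_0)}$. Moreover, $(\psi-z)_+\to0$ in $L^2(\Omega\cap B_R(x_0))$ as $t\searrow s$. Testing with $(\psi-z)_+$ therefore shows that $z\ge\psi$ in $Q_R\cap\{t>s\}$.

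On $Q_{r_{k+\ell}}$ we have $\psi\ge c_1r^{-n}I(s)$. Hence $c_1r^{-n}I(s)\le m_{k+\ell}-m_{k-\ell}$, and integration in $s$ gives
$$
o_k(Z)\le c_1^{-1}(m_{k+\ell}-m_{k-\ell}).
$$
The sum of the right-hand sides is at most $2\ell/c_1$. ∎

Together, these lemmas control the coefficients in (3.1).

**Lemma 3.3.** *Let $\varepsilon>0$.*

*(a) There is $\delta=\delta(\varepsilon,\Omega,D,\|\gamma\|_{L^\infty})>0$ with the following property. Assume (1.5). Let $\Omega_*=\overline\Omega$ in the situations of Theorem 1.2 (ii), and $\Omega_*=\Omega$ otherwise. Then for each compact $K\subset\Omega_*$ there is $L>0$ with*
$$
\sum_{k=0}^{N-1}\omega(z_0,r_k)\le\varepsilon N+L\qquad\text{for all }z_0\in K\times(0,T]\text{ and }N\ge1.\tag{3.4}
$$

*(b) If $\lim_{\xi\to\infty}\gamma(\xi)$ exists, then the number of $k$ with $r_k\le d(x_0)$ and $\omega(z_0,r_k)\ge\varepsilon$ is bounded independently of $z_0$.*

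*Proof.* Suppose that for all $\xi,\eta\ge0$,
$$
|\gamma(\eta)-\gamma(\xi)|\le\delta_0+\delta_1\Big|\ln\frac{\sigma+\eta}{\sigma+\xi}\Big|+b|H(\eta)-H(\xi)|.\tag{3.5}
$$
In the definition of $\omega$, take $\xi=\Theta(z')$ and average over $z'\in Q^\tau_{r_k}$. With (3.2) this gives
$$
\omega(z_0,r_k)\le2c_\Omega\|\gamma\|_{L^\infty}\tau+|B_1|\delta_0+2\delta_1o_k(\ln(\sigma+\Theta))+2b\,o_k(H(\Theta)).\tag{3.6}
$$
Fix $\tau$ so that the first summand is at most $\varepsilon/4$.

(a) Choose $\delta$ with $(3|B_1|+4C_1)\delta\le\varepsilon/2$. Choose $\sigma>0$ with $\operatorname{osc}_\gamma\le\delta$ on $[\sigma,\infty)$. For $\sigma\le\xi\le\eta$,
$$
|\gamma(\eta)-\gamma(\xi)|\le\delta\Big(1+\log_2\frac\eta\xi\Big)\le2\delta+2\delta\ln\frac{\sigma+\eta}{\sigma+\xi}.
$$
On $[0,\sigma]$, uniform continuity gives $|\gamma(\eta)-\gamma(\xi)|\le\delta+b|H(\eta)-H(\xi)|$ for some $b\ge0$. If $\operatorname{osc}_\gamma\le\delta$ on all of $(0,\infty)$, we take $\sigma$ so small that $b=0$ is admissible. Thus (3.5) holds with $\delta_0=3\delta$ and $\delta_1=2\delta$.

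Now sum (3.6) and apply Lemmas 3.1 and 3.2. For compact $K\subset\Omega$, only boundedly many $k$ have $r_k>d(x_0)$, and these terms are absorbed in $L$.

(b) Here $\gamma\circ H^{-1}$ is uniformly continuous on $[0,1)$. So (3.5) holds with $\delta_1=0$, $|B_1|\delta_0=\varepsilon/4$ and some $b>0$. By (3.6), each $k$ in question satisfies $o_k(H(\Theta))\ge\varepsilon/(4b)$. By Lemma 3.2 there are at most $4bC_2/\varepsilon$ of them. ∎

## 4. Exploiting small mean oscillation. Morrey estimates for $\nabla w$

We use the local gradient bound for constant coefficients [19, 9]. Let $A_0\in\mathcal A$, $x_0\in\overline\Omega$ and $r\le1$. If $h_t=\operatorname{div}(A_0\nabla h)$ weakly in $Q_r$ and $h=0$ on $\partial\Omega\cap B_r(x_0)$, then
$$
\sup_{Q_{r/2}}|\nabla h|^2\le C(\Omega,\mathcal A)\,r^{-n-2}\int_{Q_r}|\nabla h|^2.\tag{4.1}
$$
Write $E(z_0,r):=\int_{Q_r(z_0)}|\nabla w|^2$. This energy decays at every scale on which the coefficients are almost constant.

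**Lemma 4.1.** *There are $\theta=2^{-j}\le\frac14$, $\omega_0\in(0,1)$ and $C_0>0$, depending only on $\Omega$ and $\mathcal A$, with the following property. Let $x_0\in\overline\Omega$, $r\le1$ and $J=(t_0-r^2,t_0)$. Let $w\in L^2(J;W_0^{1,2})$ solve $w_t=\operatorname{div}(A\nabla w+F)+f$ in $\Omega\times J$, where $A$ is measurable with values in $\mathcal A$ and $F,f\in L^2$. If*
$$
\omega:=r^{-n-2}\int_{Q_r}|A-A_0|\le\omega_0\qquad\text{for some }A_0\in\mathcal A,
$$
*then*
$$
E(z_0,\theta r)\le\theta^{n+3/2}E(z_0,r)+C_0P,\qquad P:=\int_{Q_r}(|F|^2+r^2|f|^2).\tag{4.2}
$$

*Proof.* In this proof, constants depend only on $\Omega$ and $\mathcal A$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega\times J)$. Let $E=E(z_0,r)$ and $\chi=\mathbf 1_{Q_r}$. Let $v$ solve
$$
v_t=\operatorname{div}\big(A_0\nabla v+\chi(A-A_0)\nabla w+\chi F\big)+\chi f\qquad\text{in }\Omega\times J
$$
with zero initial and boundary values. Testing with $v$ gives $\|\nabla v\|_2^2\le C(E+P)$. The function $h=w-v$ solves $h_t=\operatorname{div}(A_0\nabla h)$ in $Q_r$, so (4.1) yields
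$$
\sup_{Q_{r/2}}|\nabla h|^2\le Cr^{-n-2}(E+P).\tag{4.3}
$$

We estimate $v$ by duality. Let $-\varphi_t-\operatorname{div}(A_0\nabla\varphi)=v$ in $\Omega\times J$, with $\varphi=0$ on $\partial\Omega$ and at $t=t_0$. Testing with $\varphi_t$ and using elliptic $W^{2,2}$ regularity, we find
$$
\|\varphi_t\|_2+\sup_{t\in J}\|\nabla\varphi\|_{L^2(\Omega)}+\|\varphi\|_{L^2(J;W^{2,2})}\le C\|v\|_2 .
$$
Hence $\|\nabla\varphi\|_2\le Cr\|v\|_2$ and $\|\varphi\|_2\le Cr^2\|v\|_2$. The Gagliardo–Nirenberg inequality gives $\|\nabla\varphi\|_{2(n+2)/n}\le C\|v\|_2$. Moreover, $\|\chi(A-A_0)\|_{n+2}\le Cr\omega^{1/(n+2)}$. Applying Hölder's inequality in
$$
\|v\|_2^2=-\int_{Q_r}\langle(A-A_0)\nabla w+F,\nabla\varphi\rangle+\int_{Q_r}f\cdot\varphi,
$$
we obtain
$$
r^{-2}\|v\|_2^2\le C\big(\omega^{2/(n+2)}E+P\big).\tag{4.4}
$$

In $Q_r$ we also have $v_t=\operatorname{div}(A\nabla v+(A-A_0)\nabla h+F)+f$. Caccioppoli's inequality, (4.3) and (4.4) give
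$$
\int_{Q_{r/4}}|\nabla v|^2\le C\Big(r^{-2}\|v\|_2^2+\int_{Q_{r/2}}|A-A_0|^2|\nabla h|^2+P\Big)\le C\big(\omega^{2/(n+2)}E+P\big).
$$
Using (4.3) once more, for all $\theta\le\frac14$ we arrive at
$$
E(z_0,\theta r)\le C_0\big(\theta^{n+2}+\omega^{2/(n+2)}\big)E+C_0P .
$$
Choose first $\theta=2^{-j}$ with $C_0\theta^{1/2}\le\frac12$, and then $\omega_0$ with $C_0\omega_0^{2/(n+2)}\le\frac12\theta^{n+3/2}$. ∎

Let $\Omega_*\in\{\Omega,\overline\Omega\}$. We write $h\in M_\mu(\Omega_*)$ if for each compact $K\subset\Omega_*$,
$$
\sup\Big\{r^{-\mu}\int_{Q_r(z_0)}|h|^2:\ x_0\in K,\ t_0\le T,\ 0<r\le1\Big\}<\infty .
$$
If $\Omega_*=\overline\Omega$, a covering argument extends such a bound to all centers $x_0\in\mathbb R^n$. The lower-order terms inherit these bounds from $\nabla w$.

**Lemma 4.2.** *Let $0\le\mu\le n+2$. If $\nabla w\in M_\mu(\Omega_*)$, then $\nabla u$, $f$ and $\sqrt g$ belong to $M_\mu(\Omega_*)$.*

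*Proof.* By (2.6), $|\nabla u(x,t)|^2\le C+2T\int_0^t|\nabla w(x,s)|^2ds$ for $0<t\le T$. Therefore
$$
\int_{Q_r(z_0)}|\nabla u|^2\le Cr^{n+2}+2Tr^2\sum_{0\le i<t_0/r^2}E\big((x_0,t_0-ir^2),r\big).\tag{4.5}
$$
The sum has at most $1+T/r^2$ terms. So $\nabla u\in M_\mu(\Omega_*)$, and hence also $\sqrt g,\nabla f\in M_\mu(\Omega_*)$.

Extend $f$ by zero outside $\Omega$. Since $f\in L^\infty((0,T);L^2)$, comparison with its mean over $B_\rho(x)$ gives
$$
|f(x,t)|\le C(\rho)+\frac{\rho}{|B_\rho|}\int_{B_\rho(0)}\int_0^1|\nabla f(x+sy,t)|\,ds\,dy .
$$
By Jensen's inequality,
$$
\int_{Q_r(z_0)}|f|^2\le C(\rho)r^{n+2}+2\rho^2\sup_{|x_1-x_0|\le\rho}\int_{Q_r(x_1,t_0)}|\nabla f|^2.\tag{4.6}
$$
We take $\rho<\operatorname{dist}(K,\partial\Omega)$ if $\Omega_*=\Omega$, and $\rho=1$ otherwise. ∎

The iteration of (4.2) tolerates a small fraction of bad scales.

**Lemma 4.3.** *Let $\varepsilon:=\frac{\omega_0}{4j(n+2)}$, with $\omega_0$ and $j$ from Lemma 4.1. If (3.4) holds for every compact $K\subset\Omega_*$, then $\nabla w\in M_{n+1}(\Omega_*)$.*

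*Proof.* Clearly $\nabla w\in M_0(\Omega_*)$. Assume that $\nabla w\in M_\mu(\Omega_*)$ for some $\mu\in\{0,\dots,n\}$, and let $\kappa=\mu+\frac32$. It suffices to consider $z_0\in K\times(0,T]$, since $\nabla w$ is bounded for $t<0$. By Lemma 4.2, the quantity $P$ associated with (3.1) satisfies $P\le Cr^{\mu+2}\le Cr^\kappa$.

Let $e_i=\theta^{-i\kappa}E(z_0,\theta^i)$. Call $i$ *good* if $\omega(z_0,\theta^i)<\omega_0$, and *bad* otherwise. By (4.2) and the monotonicity of $E(z_0,\cdot)$,
$$
e_{i+1}\le e_i+C\quad\text{for good }i,\qquad e_{i+1}\le\theta^{-\kappa}e_i\quad\text{for bad }i.
$$
By (3.4), the number $b_N$ of bad $i<N$ is at most $(\varepsilon jN+L)/\omega_0$. Thus $\kappa b_N\le\frac N4+C$, and
$$
e_N\le\theta^{-\kappa b_N}(e_0+CN)\le C\theta^{-N/2}.
$$
This means that $E(z_0,r)\le Cr^{\mu+1}$ for $r\le1$. The claim follows by induction on $\mu$. ∎

## 5. Regularity properties of $u$ and $\Theta$. Uniqueness

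Any Morrey exponent larger than $n$ implies continuity.

**Lemma 5.1.** *If $\nabla w\in M_{n+\beta}(\Omega_*)$ for some $\beta\in(0,1)$, then $w$ and $\Theta$ are Hölder continuous on compact subsets of $\Omega_*\times[0,T]$.*

*Proof.* We have
$$
\inf_{c\in\mathbb R^n}\int_{Q_r}|w-c|^2\le Cr^2\int_{Q_{2r}}\big(|\nabla w|^2+|F|^2+r^2|f|^2\big).
$$
If $B_r(x_0)\subset\Omega$, this is the parabolic Poincaré inequality for solutions of (3.1). Otherwise it holds with $c=0$, because $w$ vanishes on $\partial\Omega$. By Lemma 4.2 the right-hand side is at most $Cr^{n+2+\beta}$, locally uniformly in $x_0\in\Omega_*$. Campanato's characterization of Hölder spaces [4] gives the claim for $w$.

Let $K\subset\Omega_*$ be compact, and let $K'$ be a compact neighborhood of $K$ in $\Omega_*$. We take $K'=\overline\Omega$ if $\Omega_*=\overline\Omega$. In (2.3), the term $S(t)\Theta_0$ is Hölder continuous by (1.4). The contribution of $g\mathbf 1_{\Omega\setminus K'}$ is either zero or caloric, and hence smooth, near $K\times[0,T]$.

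The remaining source $g_1=g\mathbf 1_{K'}$ satisfies $\int_{Q_r}g_1\le Cr^{n+\beta}$ for all cylinders. Using a smooth dyadic partition of unity, split its contribution into pieces $V_k$ in which $t-s$ is comparable to $4^{-k}$. By (2.1),
$$
|V_k|+2^{-k}|\nabla V_k|+4^{-k}|\partial_tV_k|\le C2^{-k\beta}.
$$
Summing over $k$ shows that $\sum_kV_k\in C^{\beta,\beta/2}(\overline\Omega\times[0,T])$. ∎

We next use Schauder theory for parabolic systems in the following form [19, 9]. Let $w$ be a weak solution of $w_t=\operatorname{div}(A\nabla w)+f$ with $w|_{\partial\Omega}=0$, whose initial value belongs to $C^{2+\beta}(\overline\Omega)$ and vanishes on $\partial\Omega$. Let $A$ take values in $\mathcal A$.

- If $A,f\in C^{\beta,\beta/2}_{loc}(\Omega_*\times[0,T])$, then $\nabla w\in C^{\beta,\beta/2}_{loc}(\Omega_*\times[0,T])$.
- If in addition $\nabla A\in C^{\beta,\beta/2}_{loc}(\Omega\times[0,T])$, then $w\in C^{2+\beta,1+\beta/2}_{loc}(\Omega\times[0,T])$.

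**Lemma 5.2.** *If $\nabla w\in M_\mu(\Omega)$ for some $\mu>n$, then $u,u_t,\Theta\in C^{2,1}(\Omega\times[0,T])$. If $\nabla w\in M_\mu(\overline\Omega)$ for some $\mu>n$, then these functions also belong to $C^{1,0}(\overline\Omega\times[0,T])$.*

*Proof.* By Lemma 5.1 and (2.6), $A(\Theta)$ and $f$ are locally Hölder continuous on $\Omega_*\times[0,T]$. Hence so are $\nabla w$, $\nabla u$, $\nabla u_t$ and $g$.

Interior Schauder theory for the heat equation [11] gives $\Theta\in C^{2+\beta,1+\beta/2}_{loc}(\Omega\times[0,T])$ for some $\beta>0$. Since $\gamma\in C^2$, the gradient of $A(\Theta)$ is locally Hölder continuous. So $w\in C^{2,1}(\Omega\times[0,T])$, and (2.6) transfers this to $u$ and $u_t$.

If $\Omega_*=\overline\Omega$, then $g$ is bounded. As $\mathcal B\Theta_0=0$, we have $\Theta\in W^{2,1}_q(\Omega\times(0,T))$ for all finite $q$ by [11]. Thus $\nabla\Theta$ is continuous on $\overline\Omega\times[0,T]$. ∎

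Regularity up to the boundary entails uniqueness.

**Lemma 5.3.** *Two weak solutions with the same data, both satisfying $u,u_t,\Theta\in C^{1,0}(\overline\Omega\times[0,T])$, coincide on $\Omega\times(0,T)$.*

*Proof.* Denote the differences by $\tilde w,\tilde u,\tilde\Theta$. Since $\gamma$ and $\Gamma$ are locally Lipschitz, the coefficients differ by at most $C|\tilde\Theta|$, and the heat sources by at most $C(|\tilde\Theta|+|\nabla\tilde w|+|\nabla\tilde u|)$. Hence $y=\int_\Omega(|\tilde w|^2+|\nabla\tilde u|^2+\tilde\Theta^2)$ satisfies
$$
y'+K_\gamma\|\nabla\tilde w\|_{L^2}^2\le C\sqrt y\,\|\nabla\tilde w\|_{L^2}+Cy,\qquad y(0)=0 .
$$
Young's inequality and Gronwall's lemma give $y\equiv0$. ∎

## 6. Boundedness near a cooled boundary. Proof of Theorem 1.2

In the next three lemmas we consider case (Dir), and assume that $K_\Gamma>0$ and that $\gamma(\xi)\to\gamma_\infty$ as $\xi\to\infty$. Let $A_\infty=\lim_{\xi\to\infty}A(\xi)\in\mathcal A$.

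The alternative described in the introduction gives the critical Morrey bound up to the boundary.

**Lemma 6.1.** *We have $\nabla w\in M_n(\overline\Omega)$.*

*Proof.* Choose $\tau\le\tau_0$ and $\xi_1>0$ such that
$$
2\|\gamma\|_{L^\infty}(c_\Omega+|B_1|)\tau+|B_1|\sup_{\xi\ge\xi_1}|\gamma(\xi)-\gamma_\infty|\le\omega_0.\tag{6.1}
$$
Let $z_0\in\overline\Omega\times(0,T]$ and $r\le1$. With $c(\tau)$ from (2.2), let $t_*$ be the largest number in $[t_0-r^2,t_0]$ for which $U:=G_r\times(t_0-r^2,t_*)$ satisfies
$$
\int_Ug\le\frac{\xi_1}{c(\tau)}r^n.\tag{6.2}
$$
If $t_*<t_0$, then equality holds. In that case (2.3) and (2.2) show that $\Theta\ge\xi_1$ for $x\in G_r$ and $t_*+\tau r^2<t<t_0$.

Let $\tilde A=A_\infty$ on $U$ and $\tilde A=A(\Theta)$ elsewhere. By (3.2) and (6.1),
$$
r^{-n-2}\int_{Q_r}|\tilde A-A_\infty|\le\omega_0 .
$$
Equation (3.1) can be written as
$$
w_t=\operatorname{div}(\tilde A\nabla w+\tilde F)+f,\qquad\tilde F:=F+\mathbf 1_U(\gamma(\Theta)-\gamma_\infty):\nabla^sw .
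$$
For $t>0$ we have $|\nabla^sw|^2\le2g/K_\Gamma+2a^2|\nabla u|^2$, and for $t<0$ the function $\nabla w$ is bounded. So Lemma 4.1 and (6.2) give
$$
E(z_0,\theta r)\le\theta^{n+3/2}E(z_0,r)+Cr^n+C\int_{Q_r}\big(|\nabla u|^2+r^2|f|^2\big).\tag{6.3}
$$

For $t\in[0,T]$ let $e(r,t):=r^{-n}\sup\{E(z_0,r):x_0\in\overline\Omega,\ t_0\le t\}$. This quantity is finite and nondecreasing in $t$. For $t_0\le t$, (4.5) and (4.6) give
$$
r^{-n}\int_{Q_r}\big(|\nabla u|^2+r^2|f|^2\big)\le C+Cr^2e(r,t)+C\int_0^te(r,s)\,ds .
$$
Inserting this in (6.3), we obtain
$$
e(\theta r,t)\le(\theta^{3/2}+Cr^2)\,e(r,t)+C\int_0^te(r,s)\,ds+C .
$$
For $\lambda>0$, the function $\Psi(r):=\sup_{t\in[0,T]}\exp(-\lambda t)\,e(r,t)$ therefore satisfies
$$
\Psi(\theta r)\le\big(\theta^{3/2}+Cr^2+C/\lambda\big)\Psi(r)+C .
$$
For large $\lambda$ and small $r$, the factor in brackets is at most $\frac12$. Hence $\Psi(\theta^i)$ is bounded in $i$, which proves the claim. ∎

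On scales smaller than the distance to the boundary, the energy decays faster. Let $d_0:=\min\{1,d(x_0)\}$.

**Lemma 6.2.** *There is $C>0$ such that*
$$
\int_{Q_r(z_0)}g\le Cr^n\min\{1,r/d_0\}\qquad\text{for all }z_0\in\Omega\times(0,T]\text{ and }r>0 .
$$

*Proof.* For $r\ge\theta d_0$, this follows from Lemmas 6.1 and 4.2 and the integrability of $g$.

For smaller $r$, let $e_i=\theta^{-i(n+3/2)}E(z_0,\theta^i)$, and let $i_0\ge 0$ be minimal with $\theta^{i_0}\le d_0$. By Lemma 6.1, $e_{i_0}\le Cd_0^{-3/2}$. By Lemma 4.2, $P\le Cr^{n+2}$ in (4.2). With good and bad indices as in Lemma 4.3, we therefore have
$$
e_{i+1}\le e_i+C\theta^{i/2}\quad\text{for good }i,\qquad e_{i+1}\le\theta^{-n-3/2}e_i\quad\text{for bad }i.
$$
By Lemma 3.3 (b), the number of bad $i\ge i_0$ is bounded independently of $z_0$. Thus $e_i\le Cd_0^{-3/2}$ for all $i\ge i_0$, so that $E(z_0,r)\le Cr^{n+1}/d_0$ for $r\le d_0$.

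This holds for every $t_0\le T$. Hence (4.5) gives the same bound for $\int_{Q_r}|\nabla u|^2$, and therefore for $\int_{Q_r}g$. ∎

This decay combines with the decay of the heat kernel at the boundary.

**Lemma 6.3.** *We have $\Theta\in L^\infty(\Omega\times(0,T))$.*

*Proof.* Since $p_0(s,\cdot,y)$ vanishes on $\partial\Omega$, (2.1) implies
$$
p_0(s,x_0,y)\le C\min\{1,d_0/\sqrt s\}\,s^{-n/2}e^{-c|x_0-y|^2/s}\qquad\text{for }s\le T .
$$
Let $\rho=2^{-k}\sqrt T$ with $k\ge0$. By Lemma 6.2, the times in $(t_0-\rho^2,t_0-\rho^2/4)$ contribute to the integral in (2.3), evaluated at $z_0$, at most
$$
C\min\Big\{1,\frac{d_0}\rho\Big\}\sum_{i\ge0}e^{-c4^{i-1}}\rho^{-n}\int_{Q_{2^i\rho}(z_0)}g\le C\min\Big\{\frac{d_0}\rho,\frac\rho{d_0}\Big\}.
$$
The sum of these bounds over $k$ is bounded independently of $d_0$. Finally, $S(t)\Theta_0\le\|\Theta_0\|_{L^\infty}$. ∎

The main result now follows.

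*Proof of Theorem 1.2.* Take $\varepsilon$ from Lemma 4.3 and the corresponding $\delta$ from Lemma 3.3 (a). This $\delta$ depends only on the stated quantities. For every $T>0$, these lemmas give $\nabla w\in M_{n+1}(\Omega)$, and even $\nabla w\in M_{n+1}(\overline\Omega)$ in the situations of (ii). Lemma 5.2 proves (i) and the regularity in (ii). As this applies to every weak solution, Lemma 5.3 gives uniqueness. Part (iii) is Lemma 6.3. ∎

## 7. Unbounded coefficients in one dimension. Proof of Theorem 1.3

Let $n=1$. By repeated reflection at the endpoints of $\Omega$, extend $w$ and $f$ oddly and $\Theta$ evenly to $\mathbb R$. Then
$$
w_t=(\gamma(\Theta)w_x)_x+f\qquad\text{weakly for }x\in\mathbb R,\ t>0.\tag{7.1}
$$
For bounded coefficients, the De Giorgi–Nash theorem replaces Section 3.

**Lemma 7.1.** *If $n=1$ and (1.2)–(1.4) hold, then (1.1) has exactly one global weak solution, and it is classical.*

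*Proof.* A weak solution exists by Theorem 1.1. For any weak solution, $\gamma(\Theta)$ lies between positive constants, $f\in L^\infty((0,T);L^2(\Omega))$, and $w_0$ is Lipschitz and vanishes on $\partial\Omega$. By [11, Theorems III.7.1 and III.10.1], $w\in C^{\beta,\beta/2}(\overline\Omega\times[0,T])$ for some $\beta\in(0,1)$.

Extend $w$ to $t<0$ as in (3.1). Caccioppoli's inequality for $w-w(z_0)$ in the reflected equation gives $E(z_0,r)\le Cr^{1+2\beta}$. Now apply Lemmas 5.2 and 5.3. ∎

For unbounded coefficients we look at a point of maximal temperature. Near such a point the viscosity is comparable to its maximum, so (7.1) becomes uniformly parabolic after time is rescaled.

**Lemma 7.2.** *Assume (1.4) and (1.6). For each $T>0$ there is $C(T)>0$ such that every classical solution on an interval $[0,T']\subset[0,T]$ satisfies $\Theta\le C(T)$.*

*Proof.* Constants below depend only on $T$, the data, $K_*$, $\Omega$, $a$ and $D$. Estimate (2.7) uses only the lower bound on $\gamma$. Together with the maximum principle and Gronwall's lemma in (2.6), it gives
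$$
\|u_x(t)\|_{L^2}+\|w(t)\|_{L^\infty}+\|f(t)\|_{L^\infty}\le C\qquad\text{for }t\le T'.\tag{7.2}
$$
Let $M(t)=\max_{\overline\Omega\times[0,t]}\Theta$. It suffices to find $h\in(0,1]$ and $M_*\ge2$, independent of $T'$, such that
$$
M(t_2)\le\max\{4M(t_1),M_*\}\qquad\text{whenever }0\le t_1<t_2\le\min\{t_1+h,T'\}.
$$
So suppose that $M:=M(t_2)>\max\{4M(t_1),2\}$. This value is attained at some $z_0$ with $t_0\in(t_1,t_2]$. Put $\Lambda=1+\max_{[0,M]}\gamma$, so that $\Lambda\le CM$.

*Step 1: Choice of a scale.* The continuous function $s\mapsto(S(s)\Theta(t_0-s))(x_0)$ equals $M$ at $s=0$ and is smaller than $M/4$ at $s=t_0-t_1$. So it equals $M/2$ at some $s=r^2\le h$. By Duhamel's formula,
$$
\frac M2=\int_{t_0-r^2}^{t_0}\int_\Omega p(t_0-t,x_0,y)\,g(y,t)\,dy\,dt .
$$
Here $g\le2K_*\gamma(\Theta)w_x^2+2K_*a^2\Lambda u_x^2$. By (2.1) and (7.2), the second summand contributes at most $CM\sqrt h$. We fix $h$ so that this is at most $M/4$. Then
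$$
M\le8K_*\int_{t_0-r^2}^{t_0}\int_\Omega p(t_0-t,x_0,y)\,\gamma(\Theta)w_x^2\,dy\,dt.\tag{7.3}
$$

*Step 2: Hölder continuity of $w$ at $z_0$.* The function $V(t)=S(t-t_0+r^2)\Theta(t_0-r^2)$ satisfies $V\le\Theta$ and $V(z_0)=M/2$. By (2.1), $r|V_x|+r^2|V_t|\le CM$ for $t\in[t_0-r^2/2,t_0]$. Hence $\Theta\ge M/4$ on $Q_{cr}(z_0)$ for some $c\in(0,1)$.

By (1.6) and the reflection,
$$
\frac\Lambda{2K_*}\le\gamma(\Theta)\le\Lambda\qquad\text{on }(x_0-cr,x_0+cr)\times(t_0-c^2r^2,t_0).
$$
Thus $W(y,s)=w(x_0+cry,\,t_0+c^2r^2s/\Lambda)$ is a bounded solution of a divergence-form equation on $(-1,1)\times(-1,0)$, with coefficient in $[\frac1{2K_*},1]$ and bounded right-hand side.

By the De Giorgi–Nash estimate [11, Theorem III.10.1], $W$ is bounded in $C^{\beta,\beta/2}([-\frac12,\frac12]\times[-\frac14,0])$, where $\beta=\beta(K_*)>0$. Together with (7.2), this gives
$$
|w(x,t)-w(z_0)|\le C\min\bigg\{1,\Big(\frac{|x-x_0|+\sqrt{\Lambda(t_0-t)}}r\Big)^\beta\bigg\}\qquad\text{for }x\in\mathbb R,\ 0\le t\le t_0.\tag{7.4}
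$$

*Step 3: Summation over scales.* For $\rho\in(0,r]$ let $R=\rho\sqrt\Lambda$, $\phi(x)=e^{-|x-x_0|/R}$ and $v=w-w(z_0)$. We test (7.1) with $v\phi$ and use $\Lambda R^{-2}=\rho^{-2}$:
$$
\int_{t_0-\rho^2}^{t_0}\!\int_{\mathbb R}\gamma(\Theta)w_x^2\phi\le\int_{\mathbb R}v^2(\cdot,t_0-\rho^2)\,\phi+\int_{t_0-\rho^2}^{t_0}\!\int_{\mathbb R}\big(\rho^{-2}v^2+2|f||v|\big)\phi .
$$
By (7.2) and (7.4), the right-hand side is at most $CR\big(\min\{1,(R/r)^{2\beta}\}+\rho^2\big)$.

For $\rho^2/4\le s\le\rho^2$, (2.1) and $R\ge\rho$ give $p(s,x_0,y)\le C\rho^{-1}\phi(y)$. Summing over $\rho=2^{-k}r$ in (7.3), we conclude that
$$
M\le C\sqrt\Lambda\sum_{k\ge0}\Big(\min\big\{1,(2^{-k}\sqrt\Lambda)^{2\beta}\big\}+4^{-k}\Big)\le C\sqrt\Lambda\,(1+\ln\Lambda)\le C\sqrt M\ln M .
$$
This bounds $M$ by a constant $M_*$. ∎

A truncation argument completes the proof.

*Proof of Theorem 1.3.* Given $T>0$, choose $k>\max\{C(T),\|\Theta_0\|_{L^\infty}\}$. Let $\chi:[0,\infty)\to[0,\infty)$ be smooth and bounded, with $\chi(\xi)=\xi$ on $[0,k]$. Lemma 7.1 gives a classical solution for the coefficients $\gamma\circ\chi$ and $\Gamma\circ\chi$.

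This solution solves (1.1) as long as $\Theta\le k$. By Lemma 7.2 and continuity, $\Theta$ does not reach $k$ on $[0,T]$. Lemma 5.3, applied after a suitable truncation, shows that classical solutions are unique on each $[0,T]$. The solutions for different $T$ therefore fit together to a unique global classical solution. ∎
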